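\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\bb}{\mathbb}
\newcommand{\cl}{\mathcal}
\newcommand{\e}{\varepsilon}
\newcommand{\Ex}{\mathbf{E}}

\begin{document}

\title{On equal distances in non-null sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that there may be a non-null set of reals each of whose non-null subsets contains equal distances. More generally, we determine the translation invariant algebraic configurations in Euclidean space for which such a set can be forced.
\end{abstract}

\section{Introduction}

A set of reals \emph{contains equal distances} if it has members $a<b<c<d$ with $b-a=d-c$. A set that is linearly independent over $\bb Q$ does not. By a theorem of Erd\H{o}s and Kakutani \cite{EK}, CH holds iff $\bb R\setminus\{0\}$ is a countable union of linearly independent sets. So under CH, every non-null set has a non-null subset without equal distances, and likewise for category. \\

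Kumar and Shelah \cite{KS1} proved that the category statement can fail: consistently, there is a non-meager set each of whose non-meager subsets contains equal distances. For measure, they obtained in \cite{KS2} a non-null subset of the plane each of whose non-null subsets contains three collinear points. As far as we know, the measure version of the problem of equal distances has remained open. We settle it, without large cardinals.

\begin{thm}\label{equal}
Assume GCH. Some ccc forcing makes $2^{\aleph_0}=\aleph_3$ and adds a set $X\subseteq\bb R$ of size $\aleph_2$ and full outer measure with the following property. For every non-null $Y\subseteq X$ and $n<\omega$, there are $A,B\subseteq\bb R$ with $|A|=|B|=n$, $|A+B|=n^2$ and $A+B\subseteq Y$.

In particular, every non-null subset of $X$ contains equal distances, and every linearly independent subset of $X$ is null.
\end{thm}

Both cardinals are the least possible (Lemma \ref{small}). The same question can be asked about any algebraic configuration.

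\begin{defn}
Let $P(v_1,\dots,v_e)$ be a real polynomial, where $e\geq 2$ and each $v_i$ ranges over $\bb R^d$. A set $Y\subseteq\bb R^d$ avoids $P$ if there are no pairwise distinct $v_1,\dots,v_e\in Y$ with $P(v_1,\dots,v_e)=0$. We call $P$ translation invariant if $P(v_1,\dots,v_e)=0$ implies $P(v_1+w,\dots,v_e+w)=0$ for every $w\in\bb R^d$.
\end{defn}

If $\bb R^d$ is a countable union of sets that avoid $P$, then every non-null set has a non-null subset that avoids $P$. For example, Schmerl \cite{Sc1} found such a decomposition, in ZFC, for isosceles triangles. We show that this is the only obstruction.

\begin{thm}\label{poly}
For every translation invariant polynomial $P$, exactly one of the following holds.
\begin{itemize}
\item[(1)] In every forcing extension, $\bb R^d$ is a countable union of sets that avoid $P$.
\item[(2)] Some ccc forcing adds a set $X\subseteq\bb R^d$ of full outer measure such that every subset of $X$ that avoids $P$ is null.
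\end{itemize}
\end{thm}

Both theorems come from a result about boxes. Write $\bb G=2^\omega$, with coordinatewise addition modulo $2$, and let $\mu$ be the Haar measure on $\bb G^k$. For $t\in\bb G$ and $1\leq l\leq k$, let $t^{[l]}\in\bb G^k$ have $t$ in coordinate $l$ and $0$ elsewhere. An \emph{$n$-box} is a set $A_1\times\dots\times A_k$ where each $|A_l|=n$.

\begin{defn}\label{adm}
A continuous map $F:\bb G^k\to\bb R^d$ is admissible if
\begin{itemize}
\item[(a)] $F^{-1}[N]$ is $\mu$-null for every Lebesgue null set $N$, and
\item[(b)] for every $l$ and every nonzero $t\in\bb G$ of finite support, $F(z+t^{[l]})\neq F(z)$ for almost every $z$.
\end{itemize}
\end{defn}

\begin{thm}\label{main}
Suppose $k\geq 2$ and $F:\bb G^k\to\bb R^d$ is admissible. Some ccc forcing adds a non-null set $X\subseteq\bb R^d$ of size at most $\aleph_k$ such that for every non-null $Y\subseteq X$ and $n<\omega$, $F^{-1}[Y]$ contains an $n$-box. If GCH holds in the ground model, then $2^{\aleph_0}=\aleph_{k+1}$ in the extension.
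\end{thm}

The set $X$ will be the image under $F$ of a union of $\omega_1$ generic translates $\{y_j+x_s:s\in S\}$ of a large box. Each point $y_j+x_s$ is made random over a submodel that depends on $(j,s)$. This keeps $X$ non-null. The difficulty is to show that randomness at all the other points $y_j+x_{s'}$ does not prevent $F(y_j+x_s)$ from falling into a prescribed null set. For this we average over a finite group of automorphisms of the forcing and apply the box norm inequality of \cite{BNS,Go}. Iterations of random forcing over submodels were used to control restrictions of the null ideal in \cite{Sh,KS2}. \\

Sections 2 and 3 contain the combinatorics, and Section 4 describes the forcing. Theorems \ref{main} and \ref{equal} are proved in Section 5 and Theorem \ref{poly} in Section 6. \\

\textbf{On notation}: A set has full outer measure if it meets every measurable set of positive measure. If $X\subseteq\bb R^d$ is non-null, then $X+\bb Q^d$ has full outer measure, since $E+\bb Q^d$ is conull for every $E$ of positive measure. Closed subsets of $\bb G^k$ are identified with their trees. Borel sets and continuous maps are reinterpreted in extensions. Clause (a) of Definition \ref{adm} is preserved in extensions, since it can be stated in $\e$-$\delta$ form for finite unions of rational open cubes. In forcing, the smaller condition is the stronger one. $\Ex$ denotes expectation.

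\subsection{Small continuum}

\begin{lem}\label{small}
Suppose $X\subseteq\bb R$ is non-null, and either $|X|\leq\aleph_1$ or $2^{\aleph_0}\leq\aleph_2$. Then $X$ has a non-null linearly independent subset.
\end{lem}

Proof of Lemma \ref{small}: If $|X|\leq\aleph_1$, we use the argument of \cite{EK}. Write the rational span of $X$ as a continuous increasing union of countable subspaces $\langle V_\alpha:\alpha<\omega_1\rangle$ with $V_0=\{0\}$. Split $X\setminus\{0\}$ into countably many sets, each of which has at most one point in each $V_{\alpha+1}\setminus V_\alpha$. These sets are linearly independent, and one of them is non-null.

So we may assume that $2^{\aleph_0}\leq\aleph_2$ and that every subset of $X$ of size $\leq\aleph_1$ is null. List the Borel null sets as $\langle N_\alpha:\alpha<\omega_2\rangle$. Each $X\setminus N_\alpha$ has size $\aleph_2$, so we can recursively pick a point of $X\setminus N_\alpha$ outside the span of the earlier points. The chosen points form the required set. \qed

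\section{Boxes}

We recall the Fubini products of the ideals of bounded sets.

\begin{defn}
Let $S_0=\{\emptyset\}$ and $\cl J_0=\{\emptyset\}$. For $l\geq1$, let $S_l=\omega_1\times\dots\times\omega_l$. For $Z\subseteq S_l$ and $\alpha<\omega_l$, put $Z^\alpha=\{s\in S_{l-1}:s^\frown\alpha\in Z\}$. Define $Z\in\cl J_l$ iff $\{\alpha<\omega_l:Z^\alpha\notin\cl J_{l-1}\}$ is bounded in $\omega_l$.
\end{defn}

By induction on $l$, $\cl J_l$ is a proper $\sigma$-ideal on $S_l$ that contains $\{s\in S_l:s_i=\alpha\}$ whenever $1\leq i\leq l$ and $\alpha<\omega_i$.

\begin{lem}\label{ideal}
Let $l<\omega$.
\begin{itemize}
\item[(1)] If $Z\subseteq S_l$ and $Z\notin\cl J_l$, then $Z$ contains an $n$-box for every $n$.
\item[(2)] If $\dot Z$ is a name in a ccc forcing for a member of $\cl J_l$, as computed in the extension, then there is $Z'\in\cl J_l$ in the ground model with $\Vdash\dot Z\subseteq Z'$.
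\end{itemize}
\end{lem}

Proof of Lemma \ref{ideal}: We use induction on $l$. Both parts are trivial for $l=0$.

(1) For $\aleph_l$ many $\alpha$, the set $Z^\alpha$ contains an $n$-box. There are fewer than $\aleph_l$ $n$-boxes in $S_{l-1}$, so one of them is contained in $Z^\alpha$ for $n$ different $\alpha$.

(2) By the ccc, there is $\beta<\omega_l$ such that $\Vdash\dot Z^\alpha\in\cl J_{l-1}$ for all $\alpha\geq\beta$. For these $\alpha$, let $(Z')^\alpha\in\cl J_{l-1}$ cover $\dot Z^\alpha$. For $\alpha<\beta$, let $(Z')^\alpha=S_{l-1}$. \qed

\section{Random tables}

Until the proof of Theorem \ref{main} is complete, $k\geq2$ and an admissible $F:\bb G^k\to\bb R^d$ are fixed. For $m\geq1$, let $H_m$ be the subgroup of $\bb G$ consisting of the sequences that vanish from place $m^2$ on. So $|H_m|=2^{m^2}$. For $L\subseteq\{1,\dots,k\}$, let $H_m^L$ be the group of all $v\in\bb G^k$ with $v_l\in H_m$ for $l\in L$ and $v_l=0$ for $l\notin L$.

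\begin{lem}\label{cells}
For each $m\geq1$, there is a finite family $\cl P_m$ of pairwise disjoint half-open rational cubes of side at most $1$ such that the following hold.
\begin{itemize}
\item[(a)] $\cl P_m$ covers the range of $F$, and each of its members meets the range of $F$.
\item[(b)] If $L\neq\emptyset$, and $z\in\bb G^k$ and $v\in H_m^L$ are independent and uniformly distributed, then $F(z)$ and $F(z+v)$ lie in the same member of $\cl P_m$ with probability at most $2^{1-m^2}$.
\end{itemize}
\end{lem}

Proof of Lemma \ref{cells}: Fix $l\in L$. By Definition \ref{adm}(b), for almost every $z$ and every choice of the other coordinates of $v$, the map $v_l\mapsto F(z+v)$ is one-one on $H_m$. So $F(z+v)=F(z)$ with probability at most $2^{-m^2}$. Hence for some $\rho>0$ and all nonempty $L$, we have $|F(z+v)-F(z)|\leq\rho$ with probability at most $2^{1-m^2}$. Take the cubes of a sufficiently fine grid that meet the compact range of $F$. \qed \\

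Fix such families. Let $\pi_m(z)$ be the member of $\cl P_m$ that contains $F(z)$. The probabilities in (b) do not change when we pass to an extension.

\begin{defn}
Let $T_m$ be the finite group of all functions from $\cl P_m$ to $(\bb Z/2\bb Z)^m$, and let $\bb T=\prod_{m\geq1}T_m$. For $c\in\bb T$, put
$$C_m(c)=\bigcup\{R\in\cl P_m:c(m)(R)=0\}\quad\text{and}\quad N(c)=\bigcap_{m_0}\bigcup_{m\geq m_0}C_m(c).$$
\end{defn}

All the cubes lie in one bounded set. So if $c$ is Haar distributed, the expected Lebesgue measure of $C_m(c)$ is $O(2^{-m})$. Thus for almost every $c$, the measures of the sets $C_m(c)$ have a finite sum, and then $N(c)$ is null. \\

The next lemma is the box norm inequality (see \cite{BNS,Go}). For tuples $\bar t^{\,0},\bar t^{\,1}$ of length $n+1$ and $\e\in\{0,1\}^{n+1}$, write $\bar t^{\,\e}=(t_0^{\e(0)},\dots,t_n^{\e(n)})$.

\begin{lem}\label{CS}
Let $H$ be a nonempty finite set and let $\Phi,\varphi_0,\dots,\varphi_n:H^{n+1}\to[-1,1]$. Suppose that $\varphi_r(\bar t)$ does not depend on $t_r$ for each $r\leq n$. Then
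$$\Big|\Ex_{\bar t}\,\Phi(\bar t)\prod_{r\leq n}\varphi_r(\bar t)\Big|^{2^{n+1}}\leq\Ex_{\bar t^{\,0},\bar t^{\,1}}\prod_{\e\in\{0,1\}^{n+1}}\Phi(\bar t^{\,\e}).$$
\end{lem}

Proof of Lemma \ref{CS}: Write $\bar t=(\bar u,t_n)$. Take $\varphi_n$ out of the average over $t_n$ and apply the Cauchy-Schwarz inequality in $\bar u$. This bounds the square of the average on the left by
$$\Ex_{t_n^0,t_n^1}\,\Ex_{\bar u}\,\Phi(\bar u,t_n^0)\Phi(\bar u,t_n^1)\prod_{r<n}\varphi_r(\bar u,t_n^0)\varphi_r(\bar u,t_n^1).$$
For $n=0$ we are done. For $n>0$, raise this to the power $2^n$, use convexity, and apply the inductive hypothesis for each fixed pair $t_n^0,t_n^1$. \qed

\begin{lem}\label{disc}
Fix $m\geq1$, $\sigma\in T_m$ and $l_0,\dots,l_n\in\{1,\dots,k\}$. Let $z\in\bb G^k$, $\bar t\in H_m^{n+1}$ and $\tau\in T_m$ be independent and uniformly distributed. Suppose that $W=\psi\varphi_0\cdots\varphi_n$, where the factors are Borel functions of $(z,\bar t,\tau)$ with values in $[0,1]$, $\psi$ does not depend on $\tau$, and $\varphi_r$ does not depend on $t_r$. Let $\chi$ be the indicator of the event
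$$(\sigma+\tau)\Big(\pi_m\Big(z+\sum_{r\leq n}t_r^{[l_r]}\Big)\Big)=0.$$
Then $\big|\Ex\,W(\chi-2^{-m})\big|^{2^{n+1}}\leq 2^{n+2-m^2}$.
\end{lem}

Proof of Lemma \ref{disc}: For fixed $z$ and $\tau$, apply Lemma \ref{CS} with $\Phi=\psi\cdot(\chi-2^{-m})$. By convexity, the quantity to be bounded is at most
$$\Ex_{z,\bar t^{\,0},\bar t^{\,1}}\Big[\prod_\e\psi(z,\bar t^{\,\e})\cdot\Ex_\tau\prod_\e\big(\chi(z,\bar t^{\,\e},\tau)-2^{-m}\big)\Big].$$
Put $z_\e=z+\sum_{r\leq n}(t_r^{\e(r)})^{[l_r]}$, and write $z_0$ for $z_\e$ when $\e$ is identically zero. Suppose $\pi_m(z_0)\neq\pi_m(z_\e)$ for every nonzero $\e$. As a function of $\tau$, the factor belonging to $z_0$ then has mean zero and is independent of the other factors. So the inner expectation vanishes. In all cases the expression in brackets has absolute value at most $1$.

For nonzero $\e$, the vector $z_\e+z_0$ is uniformly distributed on $H_m^L$, where $L=\{l_r:\e(r)=1\}$. Also $z_0$ is uniformly distributed and independent of this vector. By Lemma \ref{cells}, $\pi_m(z_0)=\pi_m(z_\e)$ with probability at most $2^{1-m^2}$. Summing over the nonzero $\e$ gives the result. \qed

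\section{Symmetric iteration}

Write $S=S_k$ and $\cl J=\cl J_k$. In the ground model $V$, let $\cl G$ be the set of all sequences $g=\langle g_j:j<\omega_1\rangle$ of members of $\cl J$. Put
$$\Lambda_0=\{(l,\alpha):1\leq l\leq k,\ \alpha<\omega_l\}\quad\text{and}\quad\Lambda=\Lambda_0\cup\cl G.$$

Let $\bb B_0$ be the measure algebra of the product measure on the compact group $\bb G^{\Lambda_0}\times\bb T^{\cl G}$. It adds pairwise distinct reals $x_{l,\alpha}\in\bb G$ for $(l,\alpha)\in\Lambda_0$, and random elements $c_g\in\bb T$ for $g\in\cl G$. So each $N(c_g)$ is null, and it stays null in further extensions. For $s\in S$, let
$$x_s=(x_{1,s_1},\dots,x_{k,s_k})\in\bb G^k.$$

The group $\bb G^{\Lambda_0}\times\bb T^{\cl G}$ is a product of copies of $\bb Z/2\bb Z$ and of the groups $T_m$. Let $\Gamma$ be the direct sum of these finite groups. It is abelian of exponent $2$, and it acts on $\bb B_0$ by translation. The induced action on names satisfies
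$$\Vdash\gamma\dot x_{l,\alpha}=\dot x_{l,\alpha}+\gamma(l,\alpha)\quad\text{and}\quad\Vdash\gamma\dot c_g=\dot c_g+\gamma(g).$$
For $u\subseteq\Lambda$, let $\Gamma_u$ be the group of those $\gamma\in\Gamma$ that vanish outside $u$. For $j<\omega_1$ and $s\in S$, put
$$u(j,s)=\{(l,s_l):1\leq l\leq k\}\cup\{g\in\cl G:s\in g_j\}.$$

We define an increasing chain $\langle\bb B_j:j\leq\omega_1\rangle$ of complete Boolean algebras, together with actions of $\Gamma$ on them that extend each other. $G_j$ denotes the generic filter on $\bb B_j$.

\begin{defn}\label{iter}
Suppose $j<\omega_1$, and $\bb B_j$ and the action of $\Gamma$ on it are given.
\begin{itemize}
\item[(a)] For $s\in S$, $\bb D_{j,s}$ is the complete subalgebra of $\bb B_j$ consisting of the elements fixed by $\Gamma_{u(j,s)}$, and $M_{j,s}=V[G_j\cap\bb D_{j,s}]$.
\item[(b)] In $V[G_j]$, the forcing $\bb Q_j$ consists of all sets of positive measure of the form
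$$q=\bigcap_{r\leq n}(K_r+x_{s^r}),$$
where $n<\omega$, $s^r\in S$, and $K_r\subseteq\bb G^k$ is a closed set coded in $M_{j,s^r}$. It is ordered by inclusion.
\item[(c)] $\bb B_{j+1}$ is the completion of $\bb B_j*\dot{\bb Q}_j$.
\end{itemize}
For limit $j\leq\omega_1$, $\bb B_j$ is the completion of $\bigcup_{i<j}\bb B_i$.
\end{defn}

The actions extend uniquely at limit stages. At successor stages we use the following.

\begin{claim}\label{inv}
For every $\gamma\in\Gamma$, $\Vdash_{\bb B_j}\gamma\dot{\bb Q}_j=\dot{\bb Q}_j$.
\end{claim}

Proof of Claim \ref{inv}: We must check that $G_j$ and $\gamma[G_j]$ give the same forcing. Since $\Gamma$ is abelian, $\gamma$ maps $\bb D_{j,s}$ onto itself. So the two filters give the same model $M_{j,s}$. The two values of $\dot x_s$ differ by a vector in $V$, and the closed sets coded in $M_{j,s}$ are permuted by translation by this vector. \qed \\

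Hence $(b,\dot q)\mapsto(\gamma b,\gamma\dot q)$ defines an action of $\Gamma$ on $\bb B_j*\dot{\bb Q}_j$, and therefore on $\bb B_{j+1}$, that extends the action on $\bb B_j$. This completes the construction. \\

Two conditions in $\bb Q_j$ are compatible iff their intersection has positive measure, so $\bb Q_j$ is ccc. Since the iteration has finite support, every $\bb B_j$ is ccc and $\bb B_{\omega_1}=\bigcup_{j<\omega_1}\bb B_j$.

Every nonempty clopen set belongs to $\bb Q_j$, because its translate by $x_s$ is a clopen set coded in $V$. So the generic filter on $\bb Q_j$ determines a point $y_j\in\bb G^k$, all of whose clopen neighborhoods are in the filter. Since the conditions are closed sets, $y_j$ belongs to every member of the filter.

\begin{lem}\label{supp}
For every $j\leq\omega_1$ and $b\in\bb B_j$, there is a countable $u\subseteq\Lambda$ such that $\Gamma_{\Lambda\setminus u}$ fixes $b$.
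\end{lem}

Proof of Lemma \ref{supp}: We use induction on $j$. For $j=0$, every element of the measure algebra depends on countably many coordinates. The elements with the stated property are closed under countable joins. So by the ccc it is enough to consider a dense set, and this takes care of limit stages.

Finally, consider $(b,\dot q)\in\bb B_j*\dot{\bb Q}_j$. The closed set $\dot q$ is determined by countably many Boolean values in $\bb B_j$, namely those that describe its tree. Any $\gamma$ that fixes $b$ and these values also fixes $(b,\dot q)$ as an element of $\bb B_{j+1}$. \qed \\

The next lemma says that every orbit has positive intersection number in the sense of Kelley \cite{Ke}. For iterations of algebras that carry a measure, see \cite{Ka}.

\begin{lem}\label{frac}
For every $j\leq\omega_1$ and nonzero $b\in\bb B_j$, there is $\eta>0$ with the following property. For every nonempty finite family $\langle\gamma_i:i\in I\rangle$ in $\Gamma$, there is $I'\subseteq I$ such that $|I'|\geq\eta|I|$ and $\bigwedge_{i\in I'}\gamma_ib\neq0$.
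\end{lem}

Proof of Lemma \ref{frac}: Suppose $\langle E_i:i\in I\rangle$ are events of probability at least $\delta$. The sum of their indicators has mean at least $\delta|I|$. So some subfamily of size at least $\delta|I|$ has an intersection of positive probability. This proves the case $j=0$, with $\eta$ the measure of $b$.

We continue by induction on $j$. It is enough to consider a dense set of elements, so limit stages are immediate. At a successor stage, consider $(b,\dot q)$ such that $b\Vdash\mu(\dot q)\geq\delta$ for some rational $\delta>0$. Let $\eta$ work for $b$. Given the family, find $I'$ as in the statement, and put $b'=\bigwedge_{i\in I'}\gamma_ib$. By Claim \ref{inv}, $b'$ forces that each $\gamma_i\dot q$, for $i\in I'$, is a member of $\dot{\bb Q}_j$ of measure at least $\delta$. So there are a nonzero $b''\leq b'$ and $I''\subseteq I'$ with $|I''|\geq\delta|I'|$ such that $b''$ forces $\bigcap_{i\in I''}\gamma_i\dot q$ to have positive measure. This intersection is then a condition. Thus $\eta\delta$ works for $(b,\dot q)$. \qed

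\section{Null and non-null}

In $V[G_{\omega_1}]$, define
$$X_0=\{y_j+x_s:j<\omega_1,\ s\in S\}\quad\text{and}\quad X=F[X_0].$$

\begin{lem}\label{nonnull}
$X$ is not null.
\end{lem}

Proof of Lemma \ref{nonnull}: By Definition \ref{adm}(a), it is enough to show that $X_0$ is not null. Let $\langle K_n:n<\omega\rangle$ be closed subsets of $\bb G^k$ with $\mu(K_n)\to1$. We show that $X_0$ meets one of them.

The sequence has a name given by countably many Boolean values. Choose $j<\omega_1$ such that they all lie in $\bb B_j$. By Lemma \ref{supp}, there is a countable $u\subseteq\Lambda$ in $V$ such that they are all fixed by $\Gamma_{\Lambda\setminus u}$. Since $\cl J$ is a proper $\sigma$-ideal, we can choose $s\in S$ such that $(l,s_l)\notin u$ for every $l$, and $s\notin g_j$ for every $g\in u\cap\cl G$. Then $u(j,s)\cap u=\emptyset$. So the Boolean values lie in $\bb D_{j,s}$, and the sequence is coded in $M_{j,s}$.

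For every $q\in\bb Q_j$ and all large $n$, the set $q\cap(K_n+x_s)$ has positive measure and is therefore a condition. By genericity, $y_j+x_s\in K_n$ for some $n$. \qed

\begin{lem}\label{null}
If $g\in\cl G$, $j<\omega_1$ and $s\in g_j$, then $F(y_j+x_s)\in N(c_g)$.
\end{lem}

Proof of Lemma \ref{null}: We use the following claim.

\begin{claim}\label{key}
In $V[G_j]$, for every $q\in\bb Q_j$ and $m_0$ there is $m\geq m_0$ such that the set $\{y\in q:F(y+x_s)\in C_m(c_g)\}$ has positive measure.
\end{claim}

Assume the claim, and let $q$, $m_0$ and $m$ be as in it. The set $C_m(c_g)$ is a finite union of half-open rational cubes. So its preimage under $F$ is the union of a sequence of closed sets coded in $V$. For one of these closed sets $K$, the set $q\cap(K+x_s)$ has positive measure. It is a condition below $q$ that forces $F(y_j+x_s)\in C_m(c_g)$. The lemma follows by genericity. \\

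Proof of Claim \ref{key}: Suppose not. In the description of a condition, we can merge all the factors with index $s$ into one, and we can add the trivial factor $\bb G^k+x_s$ if there is none. So we can find a nonzero $b\in\bb B_j$, a number $m_0$, a rational $\delta>0$, indices $s^0=s$ and $s^1,\dots,s^n\in S\setminus\{s\}$, and $\bb D_{j,s^r}$-names $\dot K_r$ for closed sets such that, letting
$$\dot q=\bigcap_{r\leq n}(\dot K_r+\dot x_{s^r}),$$
the condition $b$ forces the following.
\begin{itemize}
\item[(A)] $\mu(\dot q)\geq\delta$.
\item[(B)] For every $m\geq m_0$, $\{y\in\dot q:F(y+\dot x_s)\in C_m(\dot c_g)\}$ is null.
\end{itemize}
Let $\eta$ be given for $b$ by Lemma \ref{frac}. Fix $m\geq m_0$ so large that
\begin{equation}\label{large}
(\eta\delta2^{-m})^{2^{n+1}}>2^{n+2-m^2}.
\end{equation}

For $1\leq r\leq n$, choose $l_r$ such that $s^r_{l_r}\neq s_{l_r}$, and put $\xi_r=(l_r,s^r_{l_r})\in\Lambda_0$. The $\xi_r$ need not be distinct. Put $l_0=1$. For $\bar t=(t_0,\dots,t_n)\in H_m^{n+1}$ and $\tau\in T_m$, define
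$$\gamma=\gamma(\bar t,\tau)=\gamma_1+\dots+\gamma_n+\gamma_\star\in\Gamma.$$
Here $\gamma_r$ has the value $t_r$ at $\xi_r$, $\gamma_\star$ has the value $\tau$ at the $m$th place of coordinate $g$, and all of them are zero elsewhere. Up to forced equality of names, we have the following.
\begin{itemize}
\item[(i)] $\gamma$ does not depend on $t_0$.
\item[(ii)] $\gamma\dot x_s=\dot x_s$, since no $\xi_r$ has the form $(l,s_l)$. Also $(\gamma\dot c_g)(m)=\dot c_g(m)+\tau$.
\item[(iii)] $\gamma\dot K_0$ does not depend on $\tau$. Indeed, $g\in u(j,s)$, so $\gamma_\star$ fixes $\dot K_0$.
\item[(iv)] For $1\leq r\leq n$, $\gamma\dot K_r$ does not depend on $t_r$. Indeed, $\xi_r\in u(j,s^r)$, so $\gamma_r$ fixes $\dot K_r$.
\item[(v)] For $1\leq r\leq n$, $\gamma\dot x_{s^r}+t_r^{[l_r]}$ does not depend on $t_r$, since $\gamma_r\dot x_{s^r}=\dot x_{s^r}+t_r^{[l_r]}$.
\end{itemize}

By Lemma \ref{frac}, there is a generic filter $G\subseteq\bb B_j$ that contains $\gamma(\bar t,\tau)b$ for a proportion at least $\eta$ of all pairs $(\bar t,\tau)$. Work in $V[G]$, and evaluate all names by $G$. Let $z\in\bb G^k$, $\bar t$ and $\tau$ be independent and uniformly distributed. Put $\gamma=\gamma(\bar t,\tau)$ and
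$$y=z+x_s+\sum_{r\leq n}t_r^{[l_r]}.$$
Define indicator functions of $(z,\bar t,\tau)$ by
\begin{align*}
\varphi_0=1&\iff\gamma b\in G,\\
\varphi_r=1&\iff y+(\gamma\dot x_{s^r})^G\in(\gamma\dot K_r)^G\qquad(1\leq r\leq n),\\
\psi=1&\iff y+x_s\in(\gamma\dot K_0)^G.
\end{align*}
By (i), $\varphi_0$ does not depend on $t_0$. By (iv) and (v), $\varphi_r$ does not depend on $t_r$ for $r\geq1$. By (iii), $\psi$ does not depend on $\tau$. So Lemma \ref{disc} applies to $W=\psi\varphi_0\cdots\varphi_n$, with $\sigma=c_g(m)$. By (ii), $W$ and the function $\chi$ of that lemma satisfy
\begin{align*}
W=1&\iff\gamma b\in G\text{ and }y\in(\gamma\dot q)^G,\\
\chi=1&\iff F\big(y+(\gamma\dot x_s)^G\big)\in C_m\big((\gamma\dot c_g)^G\big).
\end{align*}

For fixed $(\bar t,\tau)$, the point $y$ is uniformly distributed in $\bb G^k$. If $\gamma b\in G$, then (A) and (B) hold in $V[G]$ with $\gamma$ applied to all the names. It follows that $\Ex\,W\geq\eta\delta$ and $\Ex\,W\chi=0$. Hence
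$$\big|\Ex\,W(\chi-2^{-m})\big|\geq\eta\delta2^{-m}.$$
By (\ref{large}), this contradicts Lemma \ref{disc}. \qed \\

Proof of Theorem \ref{main}: Force with $\bb B_{\omega_1}$. The set $X$ has size at most $\aleph_k$, and it is non-null by Lemma \ref{nonnull}. Suppose $Y\subseteq X$ and $F^{-1}[Y]$ contains no $n$-box for some $n$. For $j<\omega_1$, let
$$Z_j=\{s\in S:F(y_j+x_s)\in Y\}.$$
The map $s\mapsto y_j+x_s$ takes $n$-boxes to $n$-boxes, so $Z_j$ contains no $n$-box. By Lemma \ref{ideal}(1), applied in the extension, $Z_j\in\cl J_k$. Choose in $V$ a sequence of names for the sets $Z_j$, each forced to be in $\cl J_k$. Lemma \ref{ideal}(2) gives $g\in\cl G$ such that $Z_j\subseteq g_j$ for all $j$. By Lemma \ref{null}, $Y\subseteq N(c_g)$. So $Y$ is null.

Finally, assume GCH in $V$. Then $|\cl G|=\aleph_{k+1}$. Using the ccc and $\aleph_{k+1}^{\aleph_0}=\aleph_{k+1}$, we get by induction that every $\bb B_j$ has size $\aleph_{k+1}$. Since the $c_g$ are pairwise distinct, $2^{\aleph_0}=\aleph_{k+1}$ in the extension. \qed \\

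Proof of Theorem \ref{equal}: Let $k=2$, $d=1$ and $F(a,b)=F_1(a)+F_2(b)$, where
$$F_1(a)=\sum_{i<\omega}a(i)2^{-2i-1}\quad\text{and}\quad F_2(b)=\sum_{i<\omega}b(i)2^{-2i-2}.$$
The map $F$ carries $\mu$ to Lebesgue measure on $[0,1]$, and changing a nonempty finite set of binary digits changes its value. So $F$ is admissible. Let $X'$ be given by Theorem \ref{main}, and put $X=X'+\bb Q$. Then $X$ has full outer measure and $|X|\leq\aleph_2$.

Suppose $Y\subseteq X$ is non-null. After translating $Y$ by a rational and shrinking it, we may assume that $Y\subseteq X'$ and that $Y$ contains no dyadic rational. Then $F$ is one-one on $F^{-1}[Y]$. If $A_1\times A_2\subseteq F^{-1}[Y]$ is an $n$-box, then $A=F_1[A_1]$ and $B=F_2[A_2]$ are as required.

For $n=2$, the least and the greatest members of $A+B$ have the same sum as the other two. So $Y$ contains equal distances and is not linearly independent. By Lemma \ref{small}, $|X|=\aleph_2$. \qed

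\begin{rem}
Apply Theorem \ref{main} to the map from $\bb G^2$ onto $[0,1]^2$ given by binary expansion in each coordinate. This gives a non-null subset of the plane each of whose non-null subsets contains, for every $n$, a product $A\times B$ with $|A|=|B|=n$. So every non-null subset contains the vertices of a rectangle, as well as $n$ collinear points. This strengthens the theorem on collinear triples from \cite{KS2}.
\end{rem}

\section{On polynomials}

Fix a translation invariant polynomial $P(v_1,\dots,v_e)$ on $\bb R^d$. Let $\bb K$ be the countable field generated by its coefficients. In this section, \emph{definable} means definable in the ordered field of reals with parameters from $\bb K$.

\begin{defn}
A grid for $P$ consists of an integer $k\geq1$, open intervals $J_1,\dots,J_k$ with rational endpoints, a continuous definable function $f:J_1\times\dots\times J_k\to\bb R^d$, and pairwise distinct functions $\sigma_1,\dots,\sigma_e:\{1,\dots,k\}\to\{1,\dots,e\}$ such that the following hold.
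\begin{itemize}
\item[(a)] $f$ is one-one in each variable when the others are fixed.
\item[(b)] Whenever $t_{l,i}\in J_l$ for $1\leq l\leq k$ and $1\leq i\leq e$, the points
$$v_i=f(t_{1,\sigma_i(1)},\dots,t_{k,\sigma_i(k)})\qquad(1\leq i\leq e)$$
satisfy $P(v_1,\dots,v_e)=0$.
\end{itemize}
\end{defn}

By Tarski's theorem, the reals of $V$ form an elementary submodel of the reals of any forcing extension. Once the formula defining $f$ is fixed, being a grid is a first order property. So the existence of a grid is absolute between $V$ and its forcing extensions. The same is true of translation invariance. \\

The next lemma is a form of Schmerl's coloring argument \cite{Sc2}. We include the proof.

\begin{lem}\label{color}
If there is no grid for $P$, then $\bb R^d$ is a countable union of sets that avoid $P$.
\end{lem}

Proof of Lemma \ref{color}: We use two standard facts about a tuple $\bar t$ that is algebraically independent over $\bb K$ (see \cite{BCR}). First, by quantifier elimination, every definable set containing $\bar t$ is a neighborhood of $\bar t$. Second, by the implicit function theorem, every real that is algebraic over $\bb K(\bar t)$ is the value at $\bar t$ of a definable function that is analytic near $\bar t$.

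Fix a transcendence basis $\Theta$ of $\bb R$ over $\bb K$. There are only countably many points of $\bb R^d$ whose coordinates are all algebraic over $\bb K$. Give each of them its own color. For any other point $v$, choose a minimal set $\{t_1<\dots<t_k\}\subseteq\Theta$ such that the coordinates of $v$ are algebraic over $\bb K(\bar t)$. Write $v=f(\bar t)$, where $f$ is definable and analytic near $\bar t$.

We claim that no partial derivative of $f$ is the zero vector at $\bar t$. If the $l$th one were, it would vanish near $\bar t$. We could then replace $t_l$ by a nearby rational without changing the value of $f$, contrary to minimality. So we can choose pairwise disjoint rational open intervals $J_l\ni t_l$ such that on $J=J_1\times\dots\times J_k$, the function $f$ is analytic and one-one in each variable. Color $v$ by the pair $(J,f\restriction J)$. There are countably many colors.

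Suppose $v_1,\dots,v_e$ are distinct points of color $(J,f)$ with $P(v_1,\dots,v_e)=0$. Write $v_i=f(\bar t^{\,i})$ with $\bar t^{\,i}\in J\cap\Theta^k$. Let $\sigma_i(l)$ be the least $i'$ with $t^{i'}_l=t^i_l$. The functions $\sigma_i$ are pairwise distinct, because the tuples $\bar t^{\,i}$ are.

Consider the expression $P(v_1,\dots,v_e)$ of clause (b) as a function of those variables $t_{l,i}$ that occur in it. This function is definable and analytic on a product of intervals. It vanishes at the point given by $t_{l,i}=t^i_l$. The coordinates of this point are distinct members of $\Theta$, by the definition of the $\sigma_i$ and the disjointness of the $J_l$. So the function vanishes on an open set, and hence everywhere. We have found a grid for $P$, which is a contradiction. \qed

\begin{lem}\label{grid}
If there is a grid for $P$, then clause (2) of Theorem \ref{poly} holds.
\end{lem}

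Proof of Lemma \ref{grid}: Fix a grid. Choose continuous injections $h_l:\bb G\to J_l$. Let $h:\bb G\to[0,1]^d$ be given by distributing the binary digits cyclically among the $d$ coordinates, so that $h$ carries Haar measure to Lebesgue measure. Define $F:\bb G^{k+1}\to\bb R^d$ by
$$F(z_1,\dots,z_{k+1})=f(h_1(z_1),\dots,h_k(z_k))+h(z_{k+1}).$$
Clause (a) of Definition \ref{adm} holds by Fubini's theorem. Clause (b) holds because $f$ is one-one in each variable and a finite change of digits changes the value of $h$. Let $X$ be added by Theorem \ref{main}. By translation invariance, it suffices to show that no non-null $Y\subseteq X$ avoids $P$, since we can then pass to $X+\bb Q^d$.

Take $n>e^2$ and an $n$-box in $F^{-1}[Y]$, and fix a value of the last coordinate in this box. We get $w\in\bb R^d$ and sets $A_l\subseteq J_l$ of size $n$ such that
$$f[A_1\times\dots\times A_k]+w\subseteq Y.$$
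Choose the $t_{l,i}\in A_l$ independently and uniformly at random, and define $v_1,\dots,v_e$ as in clause (b) of the definition of a grid.

Given $i\neq i'$, pick $l$ with $\sigma_i(l)\neq\sigma_{i'}(l)$. The variable $t_{l,\sigma_i(l)}$ occurs in $v_i$ and not in $v_{i'}$. Since $f$ is one-one in each variable, $v_i=v_{i'}$ with probability at most $1/n$. So for some choice the $v_i$ are pairwise distinct. Then $v_1+w,\dots,v_e+w$ are distinct points of $Y$ at which $P$ vanishes. \qed \\

Proof of Theorem \ref{poly}: If there is a grid for $P$, then (2) holds by Lemma \ref{grid}. If not, then there is none in any forcing extension, and (1) holds by Lemma \ref{color}. The two clauses cannot both hold, because a countable union of null sets is null. \qed \\

Our argument leaves the following open.

\begin{ques}
\mbox{}
\begin{itemize}
\item[(1)] In Theorem \ref{equal}, can $A$ and $B$ both be required to be infinite?
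\item[(2)] Is it consistent that some non-null $\bb Q$-linear subspace of $\bb R$ has only null bases?
\item[(3)] What is the right form of Theorem \ref{poly} for polynomials that are not translation invariant?
\end{itemize}
\end{ques}

\end{document}
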